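\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\fo}{\mathsf{fo}}
\newcommand{\fn}{\widetilde{\mathsf{fo}}}
\newcommand{\pg}{\mathsf{pg}}

\title{Point Sets with Many Non-Crossing\\ Spanning Trees, Forests, and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known lower bounds on the maximum numbers of non-crossing spanning trees, forests, and graphs on $n$ points in the plane are $\Omega(12.52^n)$, $\Omega(13.61^n)$, and $\Omega(42.11^n)$. We improve all three. We show that the \emph{double chain} has $\Omega(14.2^n)$ spanning trees and $\Omega(15.47^n)$ forests, by assembling them from left to right out of \emph{tiles} that can never close a cycle. We also lower the upper bound for spanning trees of the double chain from $O(22.12^n)$ to $O(17.43^n)$, and we prove a conjecture of Huemer and de Mier on its forests without isolated vertices. Finally, we show that a \emph{twin Koch chain} has $\Omega(43.19^n)$ non-crossing graphs.
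\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
Consider $n$ points in the plane, no three on a line. A \emph{plane graph} on these points is a set of pairwise non-crossing segments between them. All trees and forests in this paper are plane graphs, and forests may have isolated vertices.

Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{acns} proved in 1982 that the number of plane graphs is at most exponential in $n$. The best base is still unknown, and so are the best bases for spanning trees and forests. Recent upper bounds are $O(162.23^n)$ for plane graphs and $O(145.948^n)$ for forests~\cite{gss}, and $O(88.77^n)$ for spanning trees~\cite{cdt}.

The lower bounds for spanning trees come from the double chain $\DC_n$. Garc\'ia, Noy, and Tejel~\cite{gnt} found $\Omega(9.35^n)$ spanning trees on it. Dumitrescu~\cite{d99} raised the base to $10.42$, and Dumitrescu, Schulz, Sheffer, and T\'oth~\cite{dsst} raised it to $12.00$. The best previous result dates from 2013.

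\begin{theorem}[Huemer and de Mier~\cite{hm}]
The double chain with $n$ points has $\Omega(12.52^n)$ and $O(22.12^n)$ spanning trees, and it has $\Omega(13.61^n)$ forests.
\end{theorem}

For the bound on forests, they compared the growth constant $\gamma$ of all forests of $\DC_n$ with the growth constant $\tilde\gamma$ of the forests without isolated vertices. They proved $\gamma\ge\tilde\gamma+1$ and conjectured that equality holds~\cite[Section~4]{hm}.

For plane graphs, the double chain gives a base of about $39.8$~\cite{gnt}, and the double zigzag chain gives $41.18$~\cite{aich}. The best previous lower bound, $\Omega(42.11^n)$, was obtained by Huemer, Pilz, and Silveira~\cite{hps} from a generalized double zigzag chain. Rutschmann and Wettstein~\cite{rw} later introduced Koch chains and showed that they have $\Omega(9.08^n)$ triangulations. We are not aware of an earlier count of their plane graphs.

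\paragraph{Our results.}
Sections~\ref{sec:dc}--\ref{sec:count} deal with the double chain.

\begin{theorem}\label{thm:trees}
The double chain with $n$ points has $\Omega(14.2^n)$ and $O(17.43^n)$ spanning trees.
\end{theorem}

\begin{theorem}\label{thm:forests}
The double chain with $n$ points has $\Omega(15.47^n)$ forests. Moreover, $\gamma=\tilde\gamma+1$.
\end{theorem}

In Section~\ref{sec:koch} we turn to all plane graphs.

\begin{theorem}\label{thm:graphs}
There are sets of $n$ points with $\Omega(43.19^n)$ plane graphs.
\end{theorem}

The difficulty with trees is that the forests on the two chains and the edges between them have to fit together globally. In Section~\ref{sec:tiles} we describe a family of trees for which this is automatic. Its members are sequences of tiles, and the only interaction between the tiles is that two stacks must not underflow. In Section~\ref{sec:count} we choose the tiles at random so that the stacks have no drift. The lower bounds then reduce to a numerical inequality for an explicit function. For Theorem~\ref{thm:graphs}, we attach two polynomials to a chain and express a lower bound for its twin chains in terms of them.

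\paragraph{Notation.}
We write $\st$, $\fo$, $\fn$, and $\pg$ for the numbers of spanning trees, forests, forests without isolated vertices, and plane graphs. The points of a chain are numbered from left to right. Two pairs of indices $i<j$ and $k<l$ \emph{interleave} if $i<k<j<l$ or $k<i<l<j$.

\section{Double chains}\label{sec:dc}

\subsection{Definition and growth constants}

The double chain $\DC(a,b)$ consists of points $P=\{p_1,\dots,p_a\}$ on the graph of a strictly convex function and points $Q=\{q_1,\dots,q_b\}$ on the graph of a strictly concave function. The set $P$ lies above all lines spanned by $Q$, and $Q$ lies below all lines spanned by $P$. For even $n$ we put $\DC_n=\DC(n/2,n/2)$. We abbreviate $\st(\DC(a,b))$ to $\st(a,b)$, and similarly for forests.

We only use the following standard description of the crossings. Two edges within the same chain cross if and only if their indices interleave. Two \emph{$PQ$-edges} $p_iq_j$ and $p_kq_l$ cross if and only if $(i-k)(j-l)<0$. There are no other crossings.

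\begin{lemma}\label{lem:fekete}
Let $f$ be one of $\st,\fo,\fn$. The limit $\lambda_f=\lim_{m\to\infty}f(m,m)^{1/(2m)}$ exists, and
\[ f(a,b)\le\lambda_f^{\,a+b} \]
for all $a,b\ge1$. For $\fo$ and $\fn$, this holds for all $a,b\ge0$. In particular, if $\sum_{a,b\ge1}f(a,b)x^{a+b}$ diverges for some $x>0$, then $\lambda_f\ge1/x$.
\end{lemma}

\begin{proof}
Draw a graph of $\DC(a,b)$ and a graph of $\DC(a',b')$ side by side on $\DC(a+a',b+b')$. In the case of trees, add the edge $p_ap_{a+1}$. This shows that $f(a,b)f(a',b')\le f(a+a',b+b')$. By Fekete's lemma, the limit exists and equals the supremum. It is finite by~\cite{acns}. Since $f$ is symmetric,
\[ f(a,b)^2=f(a,b)f(b,a)\le f(a+b,a+b)\le\lambda_f^{\,2(a+b)}. \qedhere \]
\end{proof}

\subsection{Forests without isolated vertices}\label{sec:conj}

By definition, $\gamma=\lambda_{\fo}$ and $\tilde\gamma=\lambda_{\fn}$. Sorting the forests by their non-isolated vertices and using Lemma~\ref{lem:fekete}, we get
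\[
\fo(m,m)=\sum_{a,b=0}^m\binom ma\binom mb\fn(a,b)\le(1+\tilde\gamma)^{2m}.
\]
Hence $\gamma\le\tilde\gamma+1$. The reverse inequality is proved in~\cite[Section~4]{hm}, so the second statement of Theorem~\ref{thm:forests} follows.

\subsection{Trees and forests of a single chain}

Let $t_n$ be the number of spanning trees of $n$ points in convex position, and let $T(z)=\sum_{n\ge1}t_nz^n=z+z^2+3z^3+12z^4+\cdots$. Let $F(y)$ be the corresponding series for forests, with $F(0)=1$. It is known~\cite{fn} that $T$ has radius of convergence $4/27$ and that
\begin{equation}\label{eq:TF}
T(z)^3-zT(z)+z^2=0,\qquad F(y)=1+T(yF(y)).
\end{equation}
The first equation gives, for $0\le u<1/3$, the parametrization
\begin{equation}\label{eq:param}
z=u(1-u)^2,\qquad T(z)=u(1-u),\qquad T'(z)=\frac{1-2u}{(1-u)(1-3u)}.
\end{equation}

\section{Words and tiles}\label{sec:tiles}

\subsection{Words for a single chain}

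As in~\cite{hm}, each component on a chain will have a distinguished vertex. We generate the components by a variant of the classical \L ukasiewicz coding of non-crossing partitions.

A \emph{head} of type $(i,j)$, where $i,j\ge0$, is a spanning tree of a convex chain of $i+1+j$ points. Its $(i+1)$st vertex is its \emph{anchor}. A \emph{word} is a sequence of heads and copies of one further letter~$\circ$. We read a word from left to right and fill the points of a chain in order, using a stack that is initially empty.
\begin{itemize}
\item A head of type $(i,j)$ puts its first $i+1$ vertices on the next $i+1$ points. Its other $j$ vertices are pushed on the stack, with the leftmost one on top.
\item The letter $\circ$ pops one vertex and puts it on the next point.
\end{itemize}
The word is \emph{valid} if it never pops from the empty stack and leaves the stack empty.

\begin{lemma}\label{lem:word}
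A valid word produces a non-crossing forest whose components are copies of its heads. The forest and the set of anchors determine the word.
\end{lemma}

\begin{proof}
The vertices of each head are placed in their original order. Once a head has been read, all its vertices are placed before any further vertex of an earlier head. So no two edges interleave. Conversely, each component with its anchor gives a head and its position, and the letters $\circ$ correspond to the points that lie to the right of the anchor of their component.
\end{proof}

\subsection{Tiles}

A \emph{piece} is a word of one of the following three kinds, where $k\ge0$ and $H$ is a head of type $(i,j)$. One of the points filled by a piece is its \emph{port}.
\begin{itemize}
\item An \emph{open piece} is a word $\circ^kH$. Its port is the anchor of $H$.
\item A \emph{closed piece} is a word $\circ^kH\circ^j$. Its port is the anchor of $H$.
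\item A \emph{link} is a word $\circ^{k+1}$. Its port is the last point that it fills.
\end{itemize}
A closed piece places all vertices of its head, whatever the stack contained before.

\begin{definition}
A \emph{tile} consists of a non-empty sequence of pieces for $P$, a non-empty sequence of pieces for $Q$, and a shuffle of the two sequences that remain when their first pieces are removed. We use two kinds of tiles.
\begin{itemize}
\item In a \emph{free tile}, all pieces are open.
\item In a \emph{linked tile}, one of the two sequences consists of any number of closed pieces, then one link, and then any number of open pieces. All pieces of the other sequence are open.
\end{itemize}
\end{definition}

The shuffle specifies $PQ$-edges between the ports. First join the ports of the two first pieces. Then go through the remaining pieces in the order of the shuffle, and join each port to the most recent port on the other chain. The result is a non-crossing tree on the ports, the \emph{caterpillar} of the tile. The shuffle can be read off from its edges.

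\subsection{From tiles to trees}

Fix an integer $L\ge1$. The \emph{starting tile} is the free tile that has, on each chain, just one head of type $(0,L)$, namely the path that visits its vertices from left to right.

Given a sequence of tiles, put the starting tile in front of it and concatenate the pieces on each chain. We call the sequence \emph{$L$-admissible} if neither word pops from the empty stack. In this case we append letters $\circ$ until both words are valid. The \emph{graph of the sequence} consists of the two forests given by Lemma~\ref{lem:word} and all the caterpillars. It is drawn on some $\DC(a,b)$.

\begin{proposition}\label{prop:tiles}
\begin{enumerate}
\item The graph of an $L$-admissible sequence is a non-crossing forest in which every component contains a $PQ$-edge. If all tiles of the sequence are linked, it is a spanning tree.
\item Different $L$-admissible sequences have different graphs.
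\end{enumerate}
\end{proposition}

\begin{proof}
1. On both chains, the ports of a tile lie to the right of the ports of all earlier tiles. Together with Lemma~\ref{lem:word}, this shows that there are no crossings.

We build the graph tile by tile, adding in each step the complete copies of the heads of the tile and its caterpillar. The ports of a free tile are the anchors of its heads, one for each head. So a free tile creates one new tree, which contains a $PQ$-edge.

A linked tile has one more port, that of the link. This point belongs to a head that was read earlier on the same chain. That head is not in the current tile, because the pieces in front of the link are closed. Hence a linked tile adds a tree that shares exactly one vertex with the graph built so far. Both claims follow by induction.

2. The caterpillars are the components formed by the $PQ$-edges, in their order from left to right. So the graph determines the ports of each tile and the shuffle. Every anchor is a port, and every other port is filled by a letter $\circ$. Therefore the anchor of a component on a chain is its leftmost port. By Lemma~\ref{lem:word}, we recover both words.

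The links correspond to the ports that are not anchors. Any other piece is closed if it precedes a link on the same chain in the same tile, and open otherwise. An open piece or a link ends at its port, and a closed piece with a head of type $(i,j)$ ends $j$ letters after this head. So we also recover the division of the words into pieces.
\end{proof}

\section{Spanning trees and forests of the double chain}\label{sec:count}

\subsection{The generating function of the tiles}

Let $0<x<z<4/27$. We give the weight $x/z$ to the letter $\circ$ and the weight $x^{i+1}z^j$ to a head of type $(i,j)$, and we extend weights multiplicatively. Suppose that a tile fills $N$ points and changes the heights of the two stacks by $\Delta_P$ and $\Delta_Q$. Then its weight is $x^Nz^{\Delta_P+\Delta_Q}$.

The links have total weight $s=\sum_{k\ge1}(x/z)^k$, so the prefixes $\circ^k$ with $k\ge0$ have total weight $1+s$. The heads have total weight
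\[ \sum_{n\ge1}t_n\sum_{i+j=n-1}x^{i+1}z^j=x\,\frac{T(z)-T(x)}{z-x}, \]
and the words $H\circ^j$ have total weight $\sum_n nt_nx^n$. Thus the total weights of the links, the open pieces, and the closed pieces are
\begin{equation}\label{eq:shg}
s=\frac{x}{z-x},\qquad h=s(1+s)\bigl(T(z)-T(x)\bigr),\qquad g=(1+s)\,xT'(x).
\end{equation}
We call $(x,z)$ \emph{regular} if $2h<1$ and $g+h<1$. The regular pairs form an open set.

\begin{proposition}\label{prop:weights}
For regular $(x,z)$, the total weights of the free tiles and of the linked tiles are
\[
W_0=\frac{h^2}{1-2h}\qquad\text{and}\qquad W_1=\frac{2sh(1-h)}{(1-2h)(1-g-h)}.
\]
\end{proposition}

\begin{proof}
List the two first pieces, and then the others in the order of the shuffle. In a free tile, the first pieces contribute $h^2$. Each further piece is open and belongs to either chain, so it contributes $2h$.

In a linked tile, there are two choices for the chain with the link; say it is $P$. If the link is the first piece of $P$, we get $sh/(1-2h)$. Otherwise the first pieces contribute $gh$. Each further piece before the link is a closed piece of $P$ or an open piece of $Q$, and each piece after the link is open. Hence
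\[ W_1=2\left(sh+gh\cdot\frac1{1-g-h}\cdot s\right)\frac1{1-2h}. \qedhere \]
\end{proof}

\subsection{Analysis of the stacks}

A \emph{core} is a forest of some $\DC(a,b)$, $a,b\ge1$, in which every component contains a $PQ$-edge. We write $|G|$ for the number of vertices of a graph $G$.

\begin{proposition}\label{prop:drift}
Let $W$ be $W_1$ or $W_0+W_1$. Suppose that $W>1$ and $\partial W/\partial z=0$ at a regular pair $(x,z)$. Then $\sum_Gx^{|G|}$ diverges, where $G$ ranges over the spanning trees of all $\DC(a,b)$, $a,b\ge1$, in the first case, and over all cores in the second case.
\end{proposition}

\begin{proof}
Among the tiles counted by $W$, choose one at random with probability proportional to its weight. Since $W$ is finite in a neighborhood of $(x,z)$, the variables $N$ and $\Delta=\Delta_P+\Delta_Q$ have finite second moments. So do $\Delta_P$ and $\Delta_Q$, which lie between $-N$ and $\Delta+N$. The mean of $\Delta$ is $(z/W)\,\partial W/\partial z=0$. Exchanging $P$ and $Q$ preserves the distribution, so both $\Delta_P$ and $\Delta_Q$ have mean zero.

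Take $k$ independent tiles, and let $L=\lceil C\sqrt k\,\rceil$. Call the sequence \emph{good} if all partial sums of the $\Delta_P$ and of the $\Delta_Q$ have absolute value at most $L/2$, and no tile fills more than $L/2$ points. By the inequalities of Kolmogorov and Markov, this fails with probability at most
\[ \frac{4k}{L^2}\bigl(\mathbb E\Delta_P^2+\mathbb E\Delta_Q^2+\mathbb EN^2\bigr), \]
which is at most $1/2$ for a large constant $C$. Thus the good sequences have total weight at least $W^k/2$.

In a good sequence, each tile finds at least $L/2$ vertices on each stack and pops at most $L/2$. So the sequence is $L$-admissible. The starting tile and the final letters $\circ$ fill at most $3L+2$ points, and the exponent of $z$ in the weight of the sequence is at least $-L$. Hence the graph $G$ of a good sequence of weight $w$ satisfies $x^{|G|}\ge x^{3L+2}z^Lw$. By Proposition~\ref{prop:tiles},
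\[ \sum_Gx^{|G|}\ge\tfrac12\,x^{3L+2}z^L\,W^k. \]
The right-hand side tends to infinity with $k$.
\end{proof}

\subsection{Asymptotic growth constants}

Put $x=u_0(1-u_0)^2$, with $u_0=0.0839$ for $W=W_1$ and $u_0=0.0826$ for $W=W_0+W_1$. Let
\[ z_1=0.143007744,\qquad z_2=0.144155648,\qquad z_3=0.145152 \]
be the values of $u(1-u)^2$ at $u=0.264$, $0.272$, and $0.28$. By \eqref{eq:param} and \eqref{eq:shg}, all quantities at these points are explicit rational numbers. They are shown in Table~\ref{tab:W}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c||c|c|c|c|}
\hline
&\multicolumn{4}{c||}{trees, $u_0=0.0839$}&\multicolumn{4}{c|}{cores, $u_0=0.0826$}\\\hline
&$s$&$h$&$g$&$W_1$&$s$&$h$&$g$&$W_0+W_1$\\\hline
$z_1$&0.96992&0.22440&0.16839&1.0087&0.94596&0.21818&0.16365&1.0107\\
$z_2$&0.95483&0.22614&0.16710&1.0056&0.93141&0.21990&0.16243&1.0098\\
$z_3$&0.94210&0.22823&0.16601&1.0080&0.91914&0.22195&0.16140&1.0143\\\hline
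\end{tabular}
\caption{Total weights of pieces and tiles, rounded to the digits shown.}
\label{tab:W}
\end{table}

For fixed $x$, each of $h$, $g$, and $W$ is a sum of positive multiples of integer powers of $z$, and is therefore convex in $z$. So $(x,z)$ is regular for all $z\in[z_1,z_3]$. Since $W(z_2)$ is smaller than $W(z_1)$ and $W(z_3)$, the minimum of $W$ on this interval is attained at an interior point $z_0$, and there $\partial W/\partial z=0$. The lengths $z_2-z_1$ and $z_3-z_2$ differ by a factor of less than $1.16$. Extending the two secants beyond $z_2$, we obtain in both cases
\[
W(z_0)\ge W(z_2)-1.16\cdot\max\{W(z_1)-W(z_2),\,W(z_3)-W(z_2)\}>1.001.
\]
Thus Proposition~\ref{prop:drift} applies.

\paragraph{Spanning trees.}
Here $x=0.070412\ldots$, and Lemma~\ref{lem:fekete} gives $\lambda_{\st}\ge1/x>14.2$. This is the lower bound of Theorem~\ref{thm:trees}.

\paragraph{Forests.}
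Here $x=0.069518\ldots$ and $T(x)=0.07577724$. Huemer and de Mier~\cite{hm} enlarge their family of forests by inserting isolated vertices; we insert whole forests. Take a core, and directly after each of its points insert a possibly empty forest on new consecutive points of the same chain. This creates no crossings. The core can be recovered as the union of the components that contain a $PQ$-edge. Therefore, for every $y>0$,
\[ \sum_{a,b\ge1}\fo(a,b)\,y^{a+b}\ge\sum_{\text{cores }G}\bigl(yF(y)\bigr)^{|G|}. \]
Take $y=x/(1+T(x))$. If $X=yF(y)$ is finite, then $X/(1+T(X))=y$ by \eqref{eq:TF}. The function $v\mapsto v/(1+T(v))$ is strictly increasing on $[0,x]$, because $xT'(x)<1$. So $X\ge x$ in any case, and the right-hand side diverges. By Lemma~\ref{lem:fekete},
\[ \gamma\ge\frac{1+T(x)}{x}>15.47. \]
Together with Section~\ref{sec:conj}, this proves Theorem~\ref{thm:forests}.

\subsection{The upper bound for spanning trees}

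Root an arbitrary spanning tree of $\DC(m,m)$ at $p_1$. Call a point a \emph{mark} if the edge to its parent is a $PQ$-edge. Deleting the $PQ$-edges leaves a forest on each chain. Each of its components has exactly one mark, except for the component of $p_1$, which has none.

We again call the endpoints of the $PQ$-edges \emph{ports}, and the components formed by these edges \emph{caterpillars}. In each caterpillar, exactly one port is not a mark, namely the one nearest to the root. We call it the \emph{top}. Put $\omega=2+\sqrt2$ and $\theta=\sqrt2-1$.

\begin{lemma}\label{lem:kraft}
Fix the two forests, a set of $k$ marks, and a set of $l$ tops. The number of spanning trees with these data is $O(\omega^k\theta^l)$, with an absolute constant.
\end{lemma}

\begin{proof}
Give the weight $\omega$ to each mark and $\theta$ to each top. We choose the $PQ$-edges from left to right. The first edge joins the two leftmost ports. Each further edge either advances to the next port on one chain and continues the current caterpillar, or advances on both chains and starts a new one.

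Let $\Pi$ be the product of the weights of the ports not yet reached. We claim that there are at most $\Pi$ ways to continue if the current caterpillar has reached its top, and at most $2\Pi/\theta$ ways otherwise. This is clear if no port is left. In general, we apply induction to each possible next edge, keeping in mind that a caterpillar has exactly one top. After division by $\Pi$, we get the following bounds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{next ports on the two chains}&\text{top reached}&\text{top not reached}\\\hline
\text{two marks}&2/\omega+2/(\theta\omega^2)=1&4/(\theta\omega)\\
\text{a mark and a top}&1/\omega+1/(\theta\omega)=1&2/(\theta\omega)+1/\theta\\
\text{two tops}&0&2/\theta
\end{array}
\]
The entries of the last column are at most $2/\theta$, since $\omega>2$. If one chain has no port left, we treat the missing port as a mark and omit the steps that use it. This proves the claim, and the first edge only affects the constant.
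\end{proof}

Summing over all sets of tops gives $O(\omega^k(1+\theta)^{2m-k})=O(2^m\kappa^k)$, where $\kappa=1+\sqrt2$. Now regard $p_1$ as the mark of its component. Then $\st(m,m)=O(2^mY_m^2)$, where $Y_m$ counts the forests of a chain of $m$ points with one mark per component, with weight $\kappa$ for each component.

To bound $Y_m$, write each marked component at its leftmost point and leave the other points blank. This determines the forest, because a blank point belongs to the most recently started component that is still unfinished. Hence, for $0<z<4/27$,
\[ Y_m\le[z^m]\bigl(1+\kappa zT'(z)\bigr)^m\le\bigl(1/z+\kappa T'(z)\bigr)^m. \]
With $u=0.19$ in \eqref{eq:param}, we have $1/z<8.0219$ and $T'(z)<1.7801$. So
\[ \lambda_{\st}\le\sqrt2\,(8.0219+1.7801\,\kappa)<17.43, \]
and Theorem~\ref{thm:trees} is proved.

\section{Twin Koch chains}\label{sec:koch}

\subsection{Chains and their sums}

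In this section we use the more general chains of Rutschmann and Wettstein~\cite{rw}. A \emph{chain} of length $r$ is a sequence of points $p_0,\dots,p_r$ in general position, sorted from left to right, such that no segment between two of the points crosses a \emph{chain edge} $p_{i-1}p_i$. Every other segment runs above or below the path of chain edges, and is accordingly called \emph{upper} or \emph{lower}. Two segments cross if and only if they are both upper or both lower and their indices interleave.

For any chains $C$ and $D$, the following chains exist~\cite[Section~2]{rw}.
\begin{itemize}
\item The \emph{flip} $\overline C$, in which upper and lower segments are exchanged.
\item The \emph{convex sum} $C\vee D$, in which the last point of $C$ is identified with the first point of $D$. Segments within $C$ or $D$ keep their side, and all other segments are upper.
\item The \emph{concave sum} $C\wedge D$, defined in the same way with all other segments lower.
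\end{itemize}
Both sums are associative, and the flip exchanges them. Let $E$ be the chain of length $1$. The \emph{Koch chains} are $K_0=E$ and $K_{i+1}=\overline{K_i}\vee\overline{K_i}$.

\subsection{Recursion for the upper graphs}

An \emph{upper graph} of $C$ is a non-crossing set of upper segments. A point is \emph{exposed} if no segment of the upper graph passes above it. Let $A_C(\xi)$ be the polynomial in which the coefficient of $\xi^j$ is the number of upper graphs with $j+1$ exposed points. It has no constant term. For a chain $C$ of length $r$ and any chain $D$, we clearly have
\begin{equation}\label{eq:pg}
\pg(C)=2^rA_C(1)A_{\overline C}(1),\qquad A_{C\wedge D}=A_CA_D.
\end{equation}

An upper graph of $C\vee D$ consists of upper graphs of $C$ and $D$ and a nested set of segments that join their exposed points and pass over the common point. The choices for this set, and the number of points that it leaves exposed, depend only on the numbers of exposed points in $C$ and $D$. Hence
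\[ A_{C\vee D}=A_C*A_D \]
for a fixed bilinear operation $*$ on the polynomials without constant term.

We turn $*$ into ordinary multiplication by a change of basis. For triangulations, such a transform was used by Bacher~\cite{bacher} and Bui~\cite{bui}. Let $e_m=A_{E\vee\dots\vee E}$, with $m\ge1$ summands. This polynomial is monic of degree $m$, so there is an invertible linear map $M$ with $Me_m=t^m$. Since $e_m*e_{m'}=e_{m+m'}$, bilinearity gives
\begin{equation}\label{eq:mult}
MA_{C\vee D}=MA_C\cdot MA_D.
\end{equation}
Recall that $\omega=2+\sqrt2$, and put $\tau=3+2\sqrt2$.

\begin{lemma}\label{lem:M}
The polynomials $\pi_j=M\xi^j$ satisfy $\pi_j=(1+t)\pi_{j-1}-2t\pi_{j-2}$ for $j\ge2$, where $\pi_1=t$ and we set $\pi_0=1$. For every polynomial $f$ without constant term,
\begin{align}
(Mf)(\tau)&=f(\omega)+(\omega-1)f'(\omega),\label{eq:tau}\\
f(1)&=\frac1{2\pi}\int_{1/\tau}^{\tau}(Mf)(t)\,\frac{\sqrt{6t-1-t^2}}{t^2}\,dt.\label{eq:int}
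\end{align}
\end{lemma}

\begin{proof}
Let $S=\sum_{m\ge1}([\xi^1]e_m)\,v^m$. Cutting an upper graph at its exposed points gives
\begin{equation}\label{eq:cut}
\sum_{m\ge1}e_mv^m=\sum_{j\ge1}\xi^jS^j.
\end{equation}
For $m\ge2$, an upper graph has just two exposed points if and only if it contains $p_0p_m$, and this segment crosses nothing. Thus $S=v+S^2/(1-S)$, that is, $v=S(1-2S)/(1-S)$. Applying $M$ to \eqref{eq:cut}, we get
\[ \sum_{j\ge0}\pi_jS^j=\frac1{1-tv}=\frac{1-S}{1-(1+t)S+2tS^2}, \]
which gives the recursion. For $t=\tau$, the denominator is $(1-\omega S)^2$. So $\pi_j(\tau)=(j+1)\omega^j-j\omega^{j-1}$, and \eqref{eq:tau} follows.

For $\xi=1$, the series \eqref{eq:cut} equals $S/(1-S)=(1-v-\sqrt{1-6v+v^2})/2$. Hence the numbers $e_m(1)$ are the large Schr\"oder numbers $1,2,6,22,\dots$. These are the moments of orders $0,1,2,\dots$ of the Marchenko--Pastur law with rate $2$, whose density on $[1/\tau,\tau]$ is $\sqrt{6t-1-t^2}/(2\pi t)$; see~\cite[Lecture~12]{ns}. This is \eqref{eq:int} for $f=e_m$, and the general case follows by linearity.
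\end{proof}

\subsection{Analysis of twin chains}

Let $G$ be a chain of length $r$, let $C_k=G\vee\dots\vee G$ with $k$ summands, and let $D_k=\overline{C_k}\vee\overline{C_k}$. This chain has $2rk+1$ points. It is the \emph{twin} construction of~\cite{rw}, except that the two halves share a point.

\begin{proposition}\label{prop:twin}
Put $\alpha=A_G(\omega)+(\omega-1)A_G'(\omega)$ and $\beta=A_{\overline G}(\omega)$. For every positive $\mu<2(\alpha\beta)^{1/r}$, we have $\pg(D_k)=\Omega(\mu^{2rk})$ as $k\to\infty$ through even values.
\end{proposition}

\begin{proof}
By \eqref{eq:pg}, $\pg(D_k)=2^{2rk}A_{C_k}(1)^2A_{D_k}(1)$.

We have $MA_{C_k}=(MA_G)^k$ by \eqref{eq:mult}, and $(MA_G)(\tau)=\alpha>0$ by \eqref{eq:tau}. Since $k$ is even, the integrand of \eqref{eq:int} for $f=A_{C_k}$ is non-negative. Restricting the integral to a small interval ending at $\tau$, we obtain $A_{C_k}(1)=\Omega((\alpha-\eps)^k)$ for every $\eps\in(0,\alpha)$.

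For the last factor, we cut the segments between the two halves into half-edges and write the count as a sum of squares. Both devices are used for matchings by Asinowski and Rote~\cite{ar}. To apply them here, we allow parallel segments between the halves and give each such segment the weight $1/2$. This does not change the count, because $\frac12+\frac14+\cdots=1$.

Write $A_{\overline{C_k}}=(A_{\overline G})^k=\sum_{j\le rk}b_j\xi^j$. An upper graph counted by $b_j$ has $j$ exposed points besides the common point, and there are $\binom{\ell+j-1}{\ell}$ ways to distribute $\ell$ half-edges among them. If each half has $\ell$ half-edges, there is exactly one nested way to join them. Therefore
\[ A_{D_k}(1)=\sum_{\ell\ge0}d_\ell^2,\qquad d_\ell=2^{-\ell/2}\sum_jb_j\binom{\ell+j-1}{\ell}. \]
Since $1/(1-2^{-1/2})=\omega$, the binomial series gives
\[ \sum_\ell d_\ell=\sum_jb_j\omega^j=\beta^k,\qquad
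\sum_\ell\ell d_\ell=(\omega-1)\sum_jjb_j\omega^j\le\tfrac52\,rk\,\beta^k. \]
So the $d_\ell$ with $\ell\le5rk$ add up to at least $\beta^k/2$. By the Cauchy--Schwarz inequality, $A_{D_k}(1)\ge\beta^{2k}/(20rk+4)$. The claim follows by taking $\eps$ small enough.
\end{proof}

\subsection{Asymptotic growth constants}

If $G$ is a concave sum of $1$, $2$, or $6$ copies of $E$, then $2(\alpha\beta)^{1/r}$ equals $39.79\ldots$, $41.18\ldots$, or $42.11\ldots$. These are the constants of~\cite{gnt}, \cite{aich}, and~\cite{hps}.

We take $G=\overline{K_4}=K_3\wedge K_3$, which has length $r=16$. Put $a_i=A_{K_i}$, so that $A_G=a_3^2$ and $A_{\overline G}=a_4$. We have $a_0=\xi$ and $a_1=\xi^2+\xi$. For $i\ge2$, the chain $K_i$ is the convex sum of two copies of $K_{i-2}\wedge K_{i-2}$, and hence $Ma_i=\bigl(M(a_{i-2}^2)\bigr)^2$. The recursion of Lemma~\ref{lem:M} now gives, step by step,
\begin{align*}
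M(a_0^2)&=t^2-t,\\
a_2&=\xi^4+\xi^3+4\xi^2+6\xi,\\
M(a_1^2)&=t^4-t^3-4t^2-4t,\\
a_3&=\xi^8+5\xi^7+14\xi^6+40\xi^5+133\xi^4+385\xi^3+892\xi^2+1470\xi,\\
M(a_2^2)&=t^8-5t^7+6t^6-10t^5-23t^4-9t^3-72t^2-144t,\\
a_4&=\xi^{16}+5\xi^{15}+30\xi^{14}+128\xi^{13}+485\xi^{12}+1753\xi^{11}+5940\xi^{10}\\
&\quad+20014\xi^9+67480\xi^8+222812\xi^7+716656\xi^6+2198120\xi^5\\
&\quad+6318224\xi^4+16642080\xi^3+38133376\xi^2+64327104\xi.
\end{align*}
We find $a_3(\omega)=135048.3\ldots$ and $(Ma_3)(\tau)=(398+282\sqrt2)^2=634903.3\ldots$. Using \eqref{eq:tau}, we get
\[
\alpha=a_3(\omega)\bigl(2(Ma_3)(\tau)-a_3(\omega)\bigr)>1.532\cdot10^{11},\qquad
\beta=a_4(\omega)>1.465\cdot10^{10}.
\]
Thus $\alpha\beta>2.24\cdot10^{21}>21.595^{16}$, and Proposition~\ref{prop:twin} applies with $\mu=43.19$. This covers $n\equiv1\pmod{64}$. Adding points does not decrease the number of plane graphs, so Theorem~\ref{thm:graphs} follows for all $n$.

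\section{Concluding remarks}

\subsection{Table of results}

Table~\ref{tab:results} lists the bases of the exponential bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
&previous lower bound&new lower bound&upper bound\\\hline\hline
maximum of $\st$&12.52~\cite{hm}&\textbf{14.2}&88.77~\cite{cdt}\\\hline
maximum of $\fo$&13.61~\cite{hm}&\textbf{15.47}&145.948~\cite{gss}\\\hline
maximum of $\pg$&42.11~\cite{hps}&\textbf{43.19}&162.23~\cite{gss}\\\hline
$\st(\DC_n)$&12.52~\cite{hm}&\textbf{14.2}&\textbf{17.43}\\\hline
\end{tabular}
\caption{The entries in bold are proved in this paper.}
\label{tab:results}
\end{table}

\subsection{Summary and outlook}

We have raised three lower bounds and settled the conjecture $\gamma=\tilde\gamma+1$. We have not determined any of the three maxima, and the growth constant of $\st(\DC_n)$ is only located between $14.2$ and $17.43$.

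Our trees are restricted in two visible ways. The vertices of a component that precede its anchor are consecutive on the chain, and each caterpillar is attached to the part of the tree on its left. Larger sets of tiles could relax both restrictions. It also remains open whether some point set has exponentially more spanning trees than the double chain. Twin Koch chains are natural candidates, but our tiles use the fact that an edge within a chain never crosses a $PQ$-edge, and this fails for them.

\end{document}
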